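\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title[A counting proof of the folding theorem]{A counting proof of the folding theorem for Mirkovi\'c--Vilonen cycles and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{specialthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\st}{\sigma}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\MVC}{\mathrm{MVC}}
\newcommand{\MVP}{\mathrm{MVP}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\trace}{trace}

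\begin{document}

\begin{abstract}
Let $\st$ be a Dynkin automorphism of a complex almost simple group $G$. A theorem of Hong says that $P\mapsto P^\st$ is a bijection from the $\st$-invariant MV polytopes for $G$ onto the MV polytopes for $G^\st$, and that the induced bijection of MV cycles respects irreducible representations. We give a short proof. Each reduced word yields a bijection that sends every invariant cycle to a subvariety of itself. Summing one vertex over all cycles of a given coweight shows that these bijections coincide. This count replaces the twist maps and positivity arguments used before. The twining character formula follows.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected almost simple group over $\C$, with affine Grassmannian $\G$ and Langlands dual group $G^\vee$. The geometric Satake correspondence \cite{G,MV} realizes the irreducible representation $V(\lambda)$ of $G^\vee$ as the intersection cohomology of a Schubert variety $\overline{\G^\lambda}\subset\G$. It also provides $V(\lambda)$ with a basis indexed by the Mirkovi\'c--Vilonen (MV) cycles. Anderson \cite{A} introduced their moment polytopes, the MV polytopes. Kamnitzer \cite{K} showed that an MV cycle is determined by its Lusztig datum, which lists the edge lengths of its polytope along the path given by a reduced word.

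Let $\st$ be a Dynkin automorphism of $G$, and let $G^\st$ be the identity component of its group of fixed points. Hong \cite[Theorems 3.10, 3.12 and 3.16]{H} proved that taking fixed points, $P\mapsto P^\st$, is a coweight-preserving bijection from the $\st$-invariant MV polytopes for $G$ onto the MV polytopes for $G^\st$. He also proved that the induced bijection of MV cycles matches the cycles lying in $\overline{\G^\lambda}$ with those lying in the corresponding Schubert variety for $G^\st$. From this he deduced Jantzen's twining character formula \cite{J}. Naito and Sagaki \cite{NS} found the bijection of polytopes independently for $G$ of type $A$; see also \cite[Theorem 6.2]{JS}. Hopper \cite{Ho} extended Hong's proof of the twining formula to reductive groups.

Once a reduced word for $G^\st$ is fixed, the two sets of cycles are matched by their Lusztig data. The difficulty is to show that $P^\st$ is an MV polytope, that is, that the matching does not depend on the word. Hong parametrizes the Lusztig strata by the twist map and follows a fixed point through a chain of braid moves, using that the transition maps are subtraction-free. Naito and Sagaki use the geometric lifting of the transition maps. Positivity also underlies the tropical versions of the statement in \cite{L} and \cite[Section 3.2]{HS}. Twist maps and explicit transition formulas are again the tools in the recent work \cite{HSW} on twisted affine Grassmannians.

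In this paper we prove Hong's theorem (Theorems \ref{main} and \ref{highest}) without computing any transition between reduced words for $G^\st$. The matching attached to a word sends a cycle $Z$ to a cycle contained in $Z$. So it can only move the vertex $\mu_w$ inwards, and it does not move $\mu_w$ at all if the word passes through $w$. But the sum of $\mu_w$ over all the image cycles of a given coweight is the same for every word, because every matching is a bijection onto the same finite set. Hence no matching moves any vertex indexed by the Weyl group of $G^\st$. The highest weight case then comes from a calculation in $SL_2$. Besides standard facts on $G^\st$ and $\G$, the proof uses only the results of Kamnitzer collected in Theorem \ref{kam}. They do not involve $\st$, and they are also the starting point of \cite{H}.

The matching for a fixed word is Hong's. Proposition \ref{invariant} and the convexity argument ending the proof of Theorem \ref{main} are essentially \cite[Proposition 3.5 and Lemma 3.9]{H}. Lemma \ref{inclusion} is one half of \cite[Lemma 3.6]{H}, with a different proof. The criterion in Lemma \ref{criterion} is known \cite[Section 8]{K}; we prove it directly, by studying stability under root subgroups in the spirit of \cite{BG}. All of these are proved below. To our knowledge, the counting argument has not been applied to this problem before.

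\section{Dynkin automorphisms}

\subsection{Notation}
The group $G$ may have any isogeny type. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$, with unipotent radical $N$ and opposite unipotent group $N^-$. Write $X_*$ for the coweight lattice and $\alpha_i,\alpha_i^\vee$ ($i\in I$) for the simple roots and coroots. Write $W$ for the Weyl group, $s_i$ for its simple reflections and $w_0$ for its longest element. A \emph{reduced word} means a reduced word for $w_0$ unless we say otherwise.

Fix a pinning $x_i(a)=\exp(ae_i)$, $y_i(a)$, $i\in I$. Let $\chi_i:N\to\C$ be the homomorphism with $\chi_i(x_j(a))=\delta_{ij}a$. Its kernel is $N\cap s_iNs_i^{-1}$.

We write $\nu\le_w\mu$ if $w^{-1}(\mu-\nu)$ is a sum of positive coroots, and $\le$ for $\le_e$. Let $C\subset X_*\otimes\R$ be the cone spanned by the $\alpha_i^\vee$.

Statements that do not mention $\st$ hold for every connected almost simple group, and we shall apply them to $G^\st$ as well as to $G$.

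\subsection{The group $G^\st$}
Let $\st$ be a nontrivial automorphism of $G$ that preserves $T$ and $B$ and satisfies $\st(e_i)=e_{\st(i)}$ for a permutation $\st$ of $I$. Then $G$ is simply laced. An orbit $\eta$ of $\st$ in $I$ is either \emph{discrete}, meaning that no two of its vertices are adjacent, or \emph{of type $A_2$}, meaning that it consists of two adjacent vertices. Let $s_\eta$ be the longest element of the group generated by the $s_i$, $i\in\eta$.

Let $G^\st,B^\st,T^\st,N^\st$ be the identity components of the groups of fixed points. The following facts are standard; see \cite{S} and \cite[Section 2.3]{HS}.

\begin{prop}\label{structure}
The group $G^\st$ is almost simple, with maximal torus $T^\st$, Borel subgroup $B^\st=T^\st N^\st$ and coweight lattice $X_*^\st$.
\begin{enumerate}
\item Its simple roots are indexed by the orbits $\eta$. The root $\alpha_\eta$ is the restriction of $\alpha_i$ for any $i\in\eta$, and $e_\eta=\sum_{i\in\eta}e_i$ is a root vector for it. The coroot $\alpha_\eta^\vee$ is $\sum_{i\in\eta}\alpha_i^\vee$ if $\eta$ is discrete, and twice this sum if $\eta$ is of type $A_2$.
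\item Its Weyl group is $W^\st$, with simple reflections $s_\eta$ and longest element $w_0$. A representative in $G^\st$ of $w\in W^\st$ also represents $w$ in $W$.
\item If $\bj=(\eta_1,\dots,\eta_r)$ is a reduced word for $G^\st$, then replacing each $\eta_k$ by a reduced word for $s_{\eta_k}\in W$ gives a reduced word $\bi$ for $G$.
\end{enumerate}
\end{prop}

We pin $G^\st$ by the vectors $e_\eta$. The differentials of $\chi_\eta$ and $\chi_i|_{N^\st}$ agree on these generators of the Lie algebra of $N^\st$ when $i\in\eta$. Thus
\begin{equation}\label{restrict}
\alpha_\eta=\alpha_i|_{T^\st},\qquad \chi_\eta=\chi_i|_{N^\st}\qquad(i\in\eta).
\end{equation}

In the situation of (3), we call $\bi$ an \emph{unfolding} of $\bj$, and we call the letters that replace $\eta_k$ its $k$-th \emph{block}. Put $v_k=s_{\eta_1}\cdots s_{\eta_k}$. For $m\in\N^r$, let $\widetilde m$ be the tuple that has the entry $m_k$ at every position of the $k$-th block.

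\section{MV cycles and MV polytopes under folding}

\subsection{The affine Grassmannian and the action of $\st$}
Put $\OO=\C[[t]]$ and $\K=\C((t))$, with valuation $\val$ and $\val0=\infty$. Let $\G=G(\K)/G(\OO)$. For $\nu\in X_*$, we write $t^\nu$ both for the element of $T(\K)$ and for its image in $\G$. For $w\in W$, put $N_w=wNw^{-1}$ and $S_w^\nu=N_w(\K)t^\nu$. For dominant $\lambda$, put $\G^\lambda=G(\OO)t^\lambda$. Recall from \cite{MV} that
\[
\G=\bigsqcup_{\nu\in X_*}S_w^\nu,\qquad
\overline{S_w^\mu}=\bigsqcup_{\nu\le_w\mu}S_w^\nu,\qquad
\overline{\G^\lambda}=\bigsqcup_{\nu\le\lambda,\ \nu\text{ dominant}}\G^\nu .
\]
For $x\in\G$, let $\mu_w(x)$ be the coweight $\nu$ with $x\in S_w^\nu$.

The automorphism $\st$ acts on $\G$ and sends $S_w^\nu$ to $S_{\st(w)}^{\st(\nu)}$. We regard the affine Grassmannian $\G_\st$ of $G^\st$ as a closed subset of $\G$. For $x\in\G_\st$ and $w\in W^\st$, the coweight $\mu_w(x)$ is the same for the two groups, because $wN^\st w^{-1}\subset N_w$.

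Given a representative $\dot w\in G$ of $w$, every point of $\G$ can be written as $\dot wut^\nu$ with $u\in N(\K)$ and $\nu\in X_*$. We need one standard calculation in rank one.

\begin{lem}\label{edge}
If $x=\dot wut^\nu$, then $\mu_w(x)=w\nu$ and $\mu_{ws_i}(x)=w(\nu-n\alpha_i^\vee)$, where
\[
n=\max\{0,\ \langle\nu,\alpha_i\rangle-\val\chi_i(u)\}.
\]
\end{lem}

\begin{proof}
Since $\dot wS_v^\nu=S_{wv}^{w\nu}$, we may take $\dot w=1$. The first claim is then clear. Write $u=u'x_i(b)$ with $b=\chi_i(u)$. As $u'\in N_{s_i}(\K)$, we may replace $x$ by the point $x_i(b)t^\nu=t^\nu x_i(c)G(\OO)$, where $c=t^{-\langle\nu,\alpha_i\rangle}b$. If $c\in\OO$, then $n=0$ and this point is $t^\nu$. Otherwise $\val c=-n<0$, and the identity
\[
\begin{pmatrix}1&c\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\c^{-1}&1\end{pmatrix}
\begin{pmatrix}c&0\\0&c^{-1}\end{pmatrix}
\begin{pmatrix}c^{-1}&1\\-1&0\end{pmatrix}
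\]
puts the point in $y_i(\K)t^{\nu-n\alpha_i^\vee}\subset S_{s_i}^{\nu-n\alpha_i^\vee}$.
\end{proof}

\subsection{MV cycles and polytopes}
An \emph{MV cycle} of coweight $(\lambda,\mu)$ is an irreducible component $Z$ of $\overline{S_e^\lambda\cap S_{w_0}^\mu}$. There are finitely many for each $(\lambda,\mu)$, and they are $T$-stable. The \emph{MV polytope} of $Z$ is $\Phi(Z)=\Conv\{\nu\mid t^\nu\in Z\}$.

Each function $\mu_w$ is constant on a dense open subset of $Z$. We denote this generic value by $\mu_w(Z)$, so that $\mu_e(Z)=\lambda$ and $\mu_{w_0}(Z)=\mu$. The closure relation for the $S_w^\nu$ gives
\begin{equation}\label{semicont}
\mu_w(x)\le_w\mu_w(Z)\qquad\text{for all }x\in Z.
\end{equation}
The image $\st Z$ is again an MV cycle, with
\begin{equation}\label{action}
\mu_{\st(w)}(\st Z)=\st\mu_w(Z),\qquad\Phi(\st Z)=\st\Phi(Z).
\end{equation}

The lattice $X_*$ acts on MV cycles and polytopes by translation. The sets of orbits, called \emph{stable} MV cycles and polytopes, are denoted by $\MVC_G$ and $\MVP_G$. Each orbit has a unique representative with $\lambda=0$, and the orbit is $\st$-invariant exactly when this representative is.

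\subsection{Lusztig data}
Let $\bi=(i_1,\dots,i_d)$ be a reduced word, and put $w_k=s_{i_1}\cdots s_{i_k}$ for $0\le k\le d$. Let $z$ be a point of $\G$ or an MV cycle. By Lemma \ref{edge}, there is a tuple $n\in\N^d$ with
\[
\mu_{w_{k-1}}(z)-\mu_{w_k}(z)=n_k\,w_{k-1}\alpha_{i_k}^\vee\qquad(1\le k\le d).
\]
It is the \emph{$\bi$-Lusztig datum} of $z$. Let $A^\bi(\lambda,n)$ be the set of points $x\in\G$ with $\mu_e(x)=\lambda$ and $\bi$-Lusztig datum $n$. We write $A_\st^\bj(\lambda,m)\subset\G_\st$ for the analogous sets for $G^\st$.

\begin{specialthm}[Kamnitzer \cite{K}]\label{kam}\leavevmode
\begin{enumerate}
\item[(a)] Fix $\bi$ and $\lambda$. The map $n\mapsto\overline{A^\bi(\lambda,n)}$ is a bijection from $\N^d$ onto the set of MV cycles $Z$ with $\mu_e(Z)=\lambda$. Its inverse takes the $\bi$-Lusztig datum.
\item[(b)] For every MV cycle $Z$,
\[
\Phi(Z)=\Conv\{\mu_w(Z)\mid w\in W\}=\bigcap_{w\in W}\bigl(\mu_w(Z)-wC\bigr).
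\]
\item[(c)] Let $G$ be simply laced, and let $\bi'$ arise from $\bi$ by a braid move $(i,j,i)\to(j,i,j)$. If the $\bi$-Lusztig datum of an MV cycle has entries $(a,b,c)$ in these three places, then its $\bi'$-Lusztig datum has entries $(b+c-p,\,p,\,a+b-p)$ there, where $p=\min\{a,c\}$.
\end{enumerate}
\end{specialthm}

Part (a) is Theorem 4.2 of \cite{K}, part (b) is Proposition 2.2 with Lemma 2.3, and part (c) is the $A_2$ case of Proposition 5.2. We use the sign conventions of \cite{H}. As explained in \cite[Section 2.1]{K}, the isogeny type plays no role, and type $G_2$ is left out there only from the rank two formulas. By (b), the polytope $\Phi(Z)$ determines the coweights $\mu_w(Z)$, and by (a) these determine $Z$. In particular, $Z$ is $\st$-invariant if and only if $\Phi(Z)$ is.

Now let $\bi$ be an unfolding of $\bj$. The entries of an $\bi$-Lusztig datum in the $k$-th block depend only on $z$, on $v_{k-1}$ and on the letters of that block. If $\eta=\eta_k$ is discrete, let $c_i$ be the entry at the letter $i\in\eta$. If $\eta$ is of type $A_2$ and the block is $(i,j,i)$, let $(a,b,c)$ be its entries. Adding up the edges of the block gives
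\begin{equation}\label{block}
v_{k-1}^{-1}\bigl(\mu_{v_{k-1}}(z)-\mu_{v_k}(z)\bigr)=
\begin{cases}
\sum_{i\in\eta}c_i\alpha_i^\vee&\text{if $\eta$ is discrete,}\\
(a+b)\alpha_i^\vee+(b+c)\alpha_j^\vee&\text{if $\eta$ is of type $A_2$.}
\end{cases}
\end{equation}

\begin{prop}\label{invariant}
An MV cycle $Z$ with $\mu_e(Z)\in X_*^\st$ is $\st$-invariant if and only if its $\bi$-Lusztig datum is $\widetilde m$ for some $m\in\N^r$.
\end{prop}

\begin{proof}
The word $\st(\bi)$ is another unfolding of $\bj$. By \eqref{action}, the $\st(\bi)$-datum of $\st Z$ is the $\bi$-datum of $Z$. So by Theorem \ref{kam}(a), $\st Z=Z$ if and only if the $\bi$-datum and the $\st(\bi)$-datum of $Z$ coincide.

We compare them block by block. In a discrete block, \eqref{block} shows that the second has $c_{\st(i)}$ where the first has $c_i$. They agree exactly when the $c_i$ are all equal. In a block of type $A_2$, they agree exactly when $(a,b,c)=(b+c-p,p,a+b-p)$ with $p=\min\{a,c\}$, that is, when $a=b=c$.
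\end{proof}

\begin{lem}\label{inclusion}
For $\lambda\in X_*^\st$ and $m\in\N^r$, we have $A_\st^\bj(\lambda,m)\subset A^\bi(\lambda,\widetilde m)$.
\end{lem}

\begin{proof}
Let $x\in A_\st^\bj(\lambda,m)$, and consider the $k$-th block of its $\bi$-datum. The left side of \eqref{block} is $m_k\alpha_\eta^\vee$. If $\eta$ is discrete, this gives $c_i=m_k$ for all $i\in\eta$.

If $\eta$ is of type $A_2$, it gives $a+b=b+c=2m_k$. Write $x=\dot v_{k-1}ut^\nu$ with $\dot v_{k-1}\in G^\st$, $u\in N^\st(\K)$ and $\nu\in X_*^\st$. Lemma \ref{edge} computes $a$ when applied to $G$, and $m_k$ when applied to $G^\st$. By \eqref{restrict} the two formulas are the same. So $a=m_k$, and then $b=c=m_k$.
\end{proof}

\subsection{The bijection of MV cycles and polytopes}

\begin{thm}\label{main}
For each $\st$-invariant MV cycle $Z$ for $G$, there is a unique MV cycle $\theta_C(Z)$ for $G^\st$ such that
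\[
\mu_w(\theta_C(Z))=\mu_w(Z)\qquad\text{for all }w\in W^\st.
\]
It is contained in $Z$, and its polytope is $\Phi(Z)^\st$. For all $\lambda,\mu\in X_*^\st$, the map $\theta_C$ is a bijection from the $\st$-invariant MV cycles for $G$ of coweight $(\lambda,\mu)$ onto the MV cycles for $G^\st$ of coweight $(\lambda,\mu)$.

In particular, $P\mapsto P^\st$ is a coweight-preserving bijection $\theta_P:\MVP_G^\st\to\MVP_{G^\st}$, and it induces the bijection $\theta_C:\MVC_G^\st\to\MVC_{G^\st}$.
\end{thm}

\begin{proof}
Fix $\lambda,\mu\in X_*^\st$. Let $\M$ be the finite set of $\st$-invariant MV cycles for $G$ of coweight $(\lambda,\mu)$. Let $\M'$ be the finite set of MV cycles for $G^\st$ of coweight $(\lambda,\mu)$.

For each reduced word $\bj$ for $G^\st$, choose an unfolding $\bi$ and define
\[
\theta_\bj:\ \overline{A^\bi(\lambda,\widetilde m)}\longmapsto\overline{A_\st^\bj(\lambda,m)}\qquad(m\in\N^r).
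\]
By Theorem \ref{kam}(a) and Proposition \ref{invariant}, this is a bijection from the $\st$-invariant MV cycles for $G$ with $\mu_e=\lambda$ onto the MV cycles for $G^\st$ with $\mu_e=\lambda$. The set $A_\st^\bj(\lambda,m)$ is nonempty, so Lemma \ref{inclusion} gives
\begin{equation}\label{two}
\theta_\bj(Z)\subset Z,\qquad\mu_{v_k}(\theta_\bj(Z))=\mu_{v_k}(Z)\quad(0\le k\le r).
\end{equation}
Since $v_r=w_0$, the map $\theta_\bj$ restricts to a bijection $\M\to\M'$.

Now fix $\bj$ and let $w\in W^\st$ be arbitrary. Apply \eqref{semicont} to a generic point of $\theta_\bj(Z)\subset Z$. This gives
\begin{equation}\label{ineq}
\mu_w(\theta_\bj(Z))\le_w\mu_w(Z)\qquad(Z\in\M).
\end{equation}
Choose a reduced word $\bj'$ for $G^\st$ that begins with a reduced word for $w$. Both $\theta_\bj$ and $\theta_{\bj'}$ are bijections onto $\M'$, so by \eqref{two} for $\bj'$,
\[
\sum_{Z\in\M}\mu_w(\theta_\bj(Z))=\sum_{Y\in\M'}\mu_w(Y)=\sum_{Z\in\M}\mu_w(\theta_{\bj'}(Z))=\sum_{Z\in\M}\mu_w(Z).
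\]
Hence every inequality \eqref{ineq} is an equality. Thus $\theta_C(Z):=\theta_\bj(Z)$ has the required coweights $\mu_w$ for all $w\in W^\st$. These determine it, so it does not depend on $\bj$ or $\bi$.

It remains to compare $P=\Phi(Z)$ with $Q=\Phi(\theta_C(Z))$. By Theorem \ref{kam}(b), $Q$ is the convex hull of the points $\mu_w(Z)$, $w\in W^\st$. These lie in $P^\st$, so $Q\subset P^\st$. Conversely, let $\xi\in P^\st$ and $w\in W^\st$. Then $w^{-1}(\mu_w(Z)-\xi)$ is a $\st$-fixed element of $C$, so it lies in the cone spanned by the $\alpha_\eta^\vee$. By Theorem \ref{kam}(b) for $G^\st$, we get $\xi\in Q$.

The statement about stable cycles and polytopes is the case $\lambda=0$.
\end{proof}

\begin{rem}
For every $\bj$, the $\bi$-Lusztig datum of $Z$ is $\widetilde m$, where $m$ is the $\bj$-Lusztig datum of $\theta_C(Z)$. So the compatibility of the transition maps with folding \cite[Corollary 3.11]{H} is a consequence of the proof.
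\end{rem}

\subsection{The highest weight case}
Let $\lambda$ be dominant. Write $\MVC_G(\lambda)$ for the set of MV cycles $Z\subset\overline{\G^\lambda}$ with $\mu_e(Z)=\lambda$. By \cite{MV} and \cite[Proposition 3]{A}, those of coweight $(\lambda,\mu)$ index a basis of the weight space $V_\mu(\lambda)$.

We use two elementary facts about a dominant coweight $\nu$:
\begin{equation}\label{orbit}
\overline{\G^\nu}\subset\overline{S_e^\nu},\qquad\text{and every $G$-orbit in $\G^\nu$ meets $S_e^\nu$.}
\end{equation}
Indeed, $T(\OO)N^-(\OO)$ fixes the point $t^\nu$, while the big cell $N(\OO)T(\OO)N^-(\OO)$ is dense in $G(\OO)$ and contains $g(0)^{-1}g$ for every $g\in G(\OO)$.

For an MV cycle $Z$, define $\varepsilon_i(Z)\in\N$ by $\mu_e(Z)-\mu_{s_i}(Z)=\varepsilon_i(Z)\alpha_i^\vee$. This is the first entry of the Lusztig datum of $Z$ for any word that begins with $i$.

\begin{lem}\label{criterion}
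An MV cycle $Z$ with $\mu_e(Z)=\lambda$ lies in $\overline{\G^\lambda}$ if and only if $\varepsilon_i(Z)\le\langle\lambda,\alpha_i\rangle$ for all $i\in I$.
\end{lem}

\begin{proof}
Fix $i$, and put $q=\varepsilon_i(Z)$ and $l=\langle\lambda,\alpha_i\rangle$. Choose a reduced word $\bi$ that begins with $i$. Let $A=A^\bi(\lambda,n)$ be the set with closure $Z$, and let $x\in A$. For $k\ge1$ we have $y_i(\C)\subset N_{w_k}$. Therefore
\begin{equation}\label{others}
\mu_{w_k}(y_i(a)x)=\mu_{w_k}(x)\qquad(a\in\C,\ k\ge1).
\end{equation}

To find $\mu_e(y_i(a)x)$, choose $\dot s_i$ with $y_i(a)\dot s_i=\dot s_ix_i(-a)$, and write $x=\dot s_iut^\nu$. Here $\nu=s_i(\lambda-q\alpha_i^\vee)$, so $\langle\nu,\alpha_i\rangle=2q-l$. Put $b=\chi_i(u)$. Lemma \ref{edge} with $w=s_i$ gives
\[
q=\max\{0,\ 2q-l-\val b\}.
\]
Passing from $x$ to $y_i(a)x$ replaces $b$ by $b-a$. For all $a\in\C$ with at most one exception, $\val(b-a)=\min\{\val b,0\}$, and the maximum above becomes $\max\{q,2q-l\}$. For these $a$, Lemma \ref{edge} gives
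\begin{equation}\label{top}
\mu_e(y_i(a)x)=\lambda+\max\{0,q-l\}\,\alpha_i^\vee.
\end{equation}

If $Z\subset\overline{\G^\lambda}$, then $y_i(a)x\in\overline{\G^\lambda}\subset\overline{S_e^\lambda}$, and \eqref{top} forces $q\le l$.

Conversely, if $q\le l$, then \eqref{others} and \eqref{top} show that $y_i(a)x\in A$ for all but at most one $a$. Taking closures gives $y_i(\C)Z\subset Z$. If this holds for every $i$, then $Z$ is stable under $TN^-$. Since $N$ preserves $\overline{S_e^\lambda}$ and $NTN^-$ is dense in $G$, we get $GZ\subset\overline{S_e^\lambda}$. Now if $Z$ meets $\G^{\nu'}$, then $GZ$ meets $S_e^{\nu'}$ by \eqref{orbit}, so $\nu'\le\lambda$. Hence $Z\subset\overline{\G^\lambda}$.
\end{proof}

By \eqref{restrict}, a coweight $\lambda\in X_*^\st$ is dominant for $G$ exactly when it is dominant for $G^\st$.

\begin{thm}\label{highest}
For every $\st$-invariant dominant coweight $\lambda$, the map $\theta_C$ restricts to a coweight-preserving bijection $\MVC_G(\lambda)^\st\to\MVC_{G^\st}(\lambda)$. On the corresponding polytopes it is $P\mapsto P^\st$.
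\end{thm}

\begin{proof}
Let $Z$ be a $\st$-invariant MV cycle with $\mu_e(Z)=\lambda$, and let $i\in\eta$. Compute $\theta_C(Z)$ with a word $\bj$ that begins with $\eta$ and an unfolding that begins with $i$. The tuples $m$ and $\widetilde m$ have the same first entry, so $\varepsilon_\eta(\theta_C(Z))=\varepsilon_i(Z)$. Also $\langle\lambda,\alpha_\eta\rangle=\langle\lambda,\alpha_i\rangle$. So $Z$ satisfies the inequalities of Lemma \ref{criterion} for $G$ if and only if $\theta_C(Z)$ satisfies them for $G^\st$. The claim now follows from Theorem \ref{main}.
\end{proof}

\section{The twining character formula}

We finish by recalling how Theorem \ref{highest} yields Jantzen's formula, as in \cite[Section 4]{H}. To identify the action of $\st$ we use the canonical pinning of $G^\vee$, as in \cite{Z}.

Let $\lambda$ be dominant and $\st$-invariant. The action of $\st$ on $\overline{\G^\lambda}$ induces an operator $\st$ on its intersection cohomology $V(\lambda)$. This operator permutes the MV basis by $[Z]\mapsto[\st Z]$. Let $\mathcal L$ be the line bundle on $\G$ that restricts to the ample generator of the Picard group on each component. Its first Chern class acts on the representations of $G^\vee$ as $\sum_iE_i$, where $E_i$ is a nonzero root vector of $G^\vee$ for the simple root $\alpha_i^\vee$; see \cite{G,V,BR}. The Dynkin automorphism $E_i\mapsto E_{\st(i)}$ of $G^\vee$ induces an operator $\tau$ on $V(\lambda)$, normalized to fix the highest weight vector. Let $V^\st(\lambda)$ be the irreducible representation of $(G^\st)^\vee$ with highest weight $\lambda$.

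\begin{prop}
For every $\mu\in X_*^\st$, we have $\trace(\tau|_{V_\mu(\lambda)})=\dim V^\st_\mu(\lambda)$. Hence
\[
\sum_{\mu\in X_*^\st}\trace(\tau|_{V_\mu(\lambda)})\,e^\mu=
\frac{\sum_{w\in W^\st}(-1)^{\ell_\st(w)}e^{w(\lambda+\rho)}}{\sum_{w\in W^\st}(-1)^{\ell_\st(w)}e^{w\rho}},
\]
where $\ell_\st$ is the length function of $W^\st$ and $\rho$ is half the sum of the positive coroots of $G^\st$.
\end{prop}

\begin{proof}
The operator $\st$ fixes the highest weight vector and sends $V_\nu(\lambda)$ to $V_{\st(\nu)}(\lambda)$. It commutes with $\sum_iE_i$, because $\st^*\mathcal L\simeq\mathcal L$. Comparing weights gives $\st E_i=E_{\st(i)}\st$. The operator $\tau$ has the same properties. So $D=\tau^{-1}\st-1$ preserves weights, commutes with each $E_i$ and kills $V_\lambda(\lambda)$.

If $\nu\ne\lambda$ and $D$ kills the weight spaces above $\nu$, then every $E_i$ kills $DV_\nu(\lambda)$, which is therefore zero. By induction $D=0$, that is, $\tau=\st$.

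The trace is thus the number of $\st$-invariant cycles of coweight $(\lambda,\mu)$ in $\MVC_G(\lambda)$. By Theorem \ref{highest}, this number is $\dim V^\st_\mu(\lambda)$. The displayed identity is then Weyl's character formula for $(G^\st)^\vee$.
\end{proof}

\end{document}
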